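# Critical density and depletion of interacting bosons in flat-band lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ability of bosons to push each other out of a flat band is studied analytically for the Bose–Hubbard model on an arbitrary periodic lattice. The interaction may have any nonzero value, and the flat band may lie anywhere in the spectrum. We prove that there is a sharp critical density, independent of the finite interaction strength. Below it there are eigenstates lying entirely in the flat band. Above it every initial state of bounded energy density has, on time average, a finite fraction of its particles in the other bands. Our lower bound for this depletion has the optimal growth at high density. For $\nu$ degenerate flat bands the critical density is at most $\nu(\nu+1)/2$ per unit cell, and this value is attained. For the triangle, stub and diamond chains we also determine all many-boson states that stay in a bounded region at finite interaction, and for the first two also in the hard-core limit.

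## 1. Introduction

Destructive interference can make an energy band exactly flat. A particle in such a band can be localized on a few sites, where it stays forever. Lattices with flat bands are now made for cold atoms [1] and in several other artificial systems [2], and it is natural to ask how much of the localization survives when the particles interact.

Hyrkäs, Apaja and Manninen [3] simulated a few hard-core bosons and spinless fermions on three quasi-one-dimensional lattices. The fermions remained in the flat-band states, whereas the bosons expelled each other. The authors suggested that this depends neither on the details of the lattice nor on the position of the flat band. Later simulations found that remnants of the flat-band states slow down the motion of bosons at finite interaction [4].

Exact results mostly concern ground states of repulsive particles when the flat band is the lowest band. Non-overlapping localized states are ground states up to close packing [5,6], and on the triangle (sawtooth) chain they are counted by hard dimers [7]. Motruk and Mielke [8] gave a complete basis of such ground states for line graphs of 2-connected planar bipartite graphs. A three-dimensional line graph was treated recently [9]. Above close packing, the population of the other bands has been estimated numerically [6], and flat-band condensates have been studied in Bogoliubov theory [10].

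Away from the ground state, compact many-body states have been constructed in special models [11,12], and hard-core bosons can build impenetrable walls in the diamond chain [13]. In mean-field theory some flat bands even hold arbitrarily many particles, as compact breathers [14]. To our knowledge, no bound on the flat-band population was known that covers all lattices and all initial states.

In this paper we prove such a bound. We show that bosons are expelled on every lattice once their density exceeds a critical value $\rho_c$. A single flat band has $\rho_c\le1$ per cell, so it never holds more bosons than fermions. With two or more degenerate flat bands the comparison can be reversed.

In Section 2 we define the lattices, and in Section 3 we characterize the states that never leave the flat band. In Section 4 we bound the critical density. Section 5 contains the main result, Eq. (8), and its proof. In Section 6 we return to the three chains of Ref. [3], and Section 7 concludes.

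## 2. Flat-band lattices

We consider a periodic lattice in $D$ dimensions with finitely many sites per unit cell. The hopping matrix $h$ is Hermitian, periodic and of finite range. We shift the energy so that the flat band of interest lies at zero, and denote its degeneracy by $\nu$. Thus the Bloch matrix has a kernel of dimension $\nu$ at generic momentum. Other bands may touch or cross the flat band. We only exclude isolated sites, so that no row of $h$ vanishes.

With boson operators $b_x$ and $n_x=b_x^\dagger b_x$, define

$$c_x=\sum_y h_{xy}b_y,\qquad H_0=\sum_x b_x^\dagger c_x . \tag{1}$$

Let $S_x$ be the set of sites appearing in $c_x$, and let $s=\max_x|S_x|$. Let $N_{\rm out}$ be the number of particles in single-particle states of nonzero energy. A state has $N_{\rm out}=0$ exactly when all $c_x$ annihilate it, and

$$\sum_x c_x^\dagger c_x\le\|h\|^2N_{\rm out}. \tag{2}$$

The chains of Ref. [3] have $\nu=1$. For them we use the same letter for a site and its annihilation operator, and set

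$$\gamma_j=\tau q_{j-1}+p_j+\tau q_j,\qquad v_j=\tau p_j-q_j+\tau p_{j+1}.$$

The *triangle lattice* has tips $p_j$ between base sites $q_{j-1}$ and $q_j$. The hopping along the base is $\tau=\pm1/\sqrt2$, and

$$c_{p_j}=-\gamma_j/\tau,\qquad c_{q_j}=-\gamma_j-\gamma_{j+1}.$$

The *stub lattice* has contact sites $r_j$, stubs $p_j$ and links $q_j$. Here $\tau=1$ and

$$c_{r_j}=-\gamma_j,\qquad c_{p_j}=-r_j,\qquad c_{q_j}=-r_j-r_{j+1}.$$

The *diamond lattice* has tips $p_j,q_j$ between contact sites $r_j$ and $r_{j+1}$, and a transverse hopping $t'$. Here we instead set $\gamma_j=p_j+q_j$ and $v_j=p_j-q_j$, so that

$$c_{r_j}=-\gamma_{j-1}-\gamma_j-t'r_j,\qquad c_{p_j}=c_{q_j}=-r_j-r_{j+1}-t'\gamma_j .$$

In each case the states $v_j^\dagger|0\rangle$ span the finitely supported flat-band states. Indeed, subtracting them removes all amplitudes on the sites $q_j$, and the equations $c_x=0$ then force the other amplitudes to vanish.

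## 3. Many-body dynamics

The Hamiltonian is

$$H=H_0+UW,\qquad W=\tfrac12\sum_x n_x(n_x-1). \tag{3}$$

We take $U$ finite and nonzero, of either sign, unless the hard-core limit is mentioned. All states have finitely many particles, and $\psi(t)=e^{-iHt}\psi$. Spinless fermions do not feel the interaction, so up to $\nu$ of them per cell stay in the flat band.

For bosons we resolve $c_x$ by occupation number, as is done for a collective decay operator in Ref. [15]:

$$c_x^{(k)}=\sum_y h_{xy}\,|k-1\rangle\langle k|_y,\qquad e^{i\theta W}c_xe^{-i\theta W}=\sum_{k\ge1}\sqrt k\,e^{-i\theta(k-1)}c_x^{(k)}. \tag{4}$$

*A state stays in the flat band throughout a time interval if and only if*

$$c_x^{(k)}\psi=0\quad\text{for all }x\text{ and }k. \tag{5}$$

As long as $\psi(t)$ is in the flat band we have $H_0\psi(t)=0$, and hence $\psi(t)=e^{-iUWt}\psi$. The frequencies in Eq. (4) are distinct, so $c_x\psi(t)=0$ implies Eq. (5). Conversely, Eq. (5) implies that all $c_x$ annihilate $e^{-iUWt}\psi$, which then solves the Schrödinger equation for all times.

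We call the solutions of Eq. (5) *frozen*. They form a space that is invariant under $H$ and does not depend on $U$.

Frozen states obey an exclusion rule. Let $f$ be a finite linear combination of rows of $h$, so that $\sum_yf_y|k-1\rangle\langle k|_y$ annihilates $\psi$. Suppose a configuration $\mathbf n$ occurs in $\psi$, with $n_y=k\ge1$ and $f_y\neq0$. Its contribution to the configuration $\mathbf n-\mathbf e_y$ must be cancelled by another term. This gives:

**Exclusion rule.** *There is a site $z\ne y$ with $f_z\neq0$ and $n_z=k-1$, such that $\mathbf n-\mathbf e_y+\mathbf e_z$ also occurs in $\psi$.*

In particular, the occupation numbers on $S_x$ take all values from zero up to their maximum. The conditions (5) for a single $x$ therefore imply

$$n_y<s\quad(y\in S_x),\qquad N_{S_x}<s^2, \tag{6}$$

where $N_S=\sum_{y\in S}n_y$.

## 4. Critical density

For a finite set $R$ in the infinite lattice, let $N_{\max}(R)$ be the largest particle number of a frozen state supported in $R$. The operators $c_x^{(k)}$ are sums of one-site terms, so a product of frozen states on disjoint sets is frozen. Thus $N_{\max}$ is superadditive. For cubes $R_\ell$ of $\ell^D$ cells we can therefore define

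$$\rho_c=\lim_{\ell\to\infty}\frac{N_{\max}(R_\ell)}{\ell^D}=\sup_\ell\frac{N_{\max}(R_\ell)}{\ell^D}.$$

**Result 1.** *On every lattice*

$$\rho_c\le\tfrac12\nu(\nu+1), \tag{7}$$

*and for every $\nu$ and $D$ there is a lattice with equality.*

### 4.1 Upper bound

The proof uses leading monomials, as in the theory of Gröbner bases, together with a suitable choice of unit cell.

By adding rows of $h$ with disjoint supports, we obtain a vector $f$ that is nonzero somewhere on every sublattice. Order the cells lexicographically. Shift the cell labels of each sublattice separately, so that the first site of $f$ on that sublattice belongs to cell $0$. Then $f$ is nonzero on every site of cell $0$ and vanishes on all earlier cells. Its translates have the same property for the other cells.

Order the sites first by cell and then by sublattice. Compare two configurations at the last site where they differ, and call the one with more particles there the larger. Let $\mathbf n$ be the largest configuration occurring in a frozen state supported in $R_\ell$.

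First, $\mathbf n$ occupies at most $\nu$ sites in each cell. To see this, choose a basis of the single-particle flat-band states supported in $R_\ell$ whose members have distinct last sites. Different products of these basis states have different largest configurations. Hence $\mathbf n$ is one of these configurations, and it occupies only last sites of basis states.

Now take one basis state for each sublattice that contains a last site. All translates of these states have distinct last sites, so they are linearly independent. The Fourier transforms of the chosen states are then independent over the Laurent polynomials, and hence independent at generic momentum. Thus at most $\nu$ sublattices are involved.

Second, the occupation numbers within each cell have no gaps. Let $n_y=k\ge1$, and apply the exclusion rule with $f$ translated to the cell of $y$. The site $z$ must precede $y$, because otherwise $\mathbf n-\mathbf e_y+\mathbf e_z$ would be larger than $\mathbf n$. Since $f$ vanishes on earlier cells, $z$ is in the same cell as $y$, and $n_z=k-1$.

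Each cell therefore holds at most $1+2+\dots+\nu$ particles. The cube $R_\ell$ meets $\ell^D+O(\ell^{D-1})$ of the relabelled cells, which proves Eq. (7).

### 4.2 Extended diamond lattice

Give each diamond $\nu+1$ tips, with $t'=0$. The symmetric combinations of the tips form an ordinary chain with the contact sites, and the other combinations give $\nu$ flat bands. Leave the contact sites empty, and put the tips of each diamond in the state

$$\sum_\pi {\rm sgn}(\pi)\,|\pi(0),\pi(1),\dots,\pi(\nu)\rangle ,$$

where $\pi$ runs over the permutations of the occupation numbers $0,\dots,\nu$. This is the totally antisymmetric state familiar from multilevel systems [16].

Lowering an occupation $k$ to $k-1$ produces two tips with equal occupations. Each such configuration arises twice, with opposite signs, so Eq. (5) holds. The state has $\nu(\nu+1)/2$ bosons per cell. Parallel copies of the chain give examples in any dimension.

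For instance, with three tips the flat bands permanently hold three bosons per cell, but only two fermions.

## 5. Depletion of the flat band

We now take a lattice of $V=L^D$ cells with periodic boundary conditions, and any normalized $N$-particle state $\psi$. We average over a time of order one around an arbitrary instant $t_0$:

$$\langle O\rangle=\tfrac12\int_{-\infty}^{\infty}dt\;e^{-|t-t_0|}\,\langle\psi(t)|O|\psi(t)\rangle .$$

For an eigenstate this is the ordinary expectation value.

**Result 2.** *For every lattice, every $U\neq0$ and every $\delta>0$ there are $\kappa>0$ and $L_0$ such that, for all $L\ge L_0$, $N\ge1$, $\psi$ and $t_0$,*

$$\langle N_{\rm out}\rangle\ \ge\ \kappa\,\frac{\big[N-(\rho_c+\delta)V\big]_+^{3/2}}{K^{1/2}},\qquad K=\langle\psi|\sum_xn_x^2|\psi\rangle . \tag{8}$$

Here $[a]_+=\max(a,0)$. At a fixed density above $\rho_c$ and bounded energy density, $K=O(V)$, so a finite fraction of the particles is outside the flat band. Averaging over $t_0$ shows that the plain time average over $[0,T]$ obeys the same bound up to an error $N/T$. The depletion thus appears within a time independent of the size of the lattice.

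The difficulty is that arbitrarily dense states can have $N_{\rm out}=0$ at one instant. Energy conservation does not force them out, and the occupation numbers are unbounded. We first prove a local inequality, treating small and large occupations separately.

### 5.1 A local inequality

Fix one row of $h$, and write its operator as $c=\sum_{y\in S}f_yb_y$, with all $f_y\ne0$. Let $a_x=\sum_{y\in S}h_{xy}b_y$ be the part of $c_x$ acting on $S$, and let $W_S$ be the part of $W$ acting on $S$. Let $S^+$ consist of $S$ and the sites $x$ with $a_x\neq0$.

Define $\mathcal K$ as the space of states on $S$ annihilated by $cw$ for every product $w$ of the operators $a_x$ and $W_S$, including $w=1$. This space contains the vacuum and is invariant under $a_x$, $W_S$ and $N_S$. By Eq. (4) it is annihilated by all $c^{(k)}$, so it obeys Eq. (6).

Let $P$ project on the orthogonal complement of $\mathcal K$. We use the seminorm $\|B\|_*=\langle B^\dagger B\rangle^{1/2}$ and put

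$$\Delta=\|P\|_*,\qquad \epsilon^2=\sum_{x\in S^+}\|c_x\|_*^2 .$$

We will show that

$$\big\langle \sqrt{N_S}\,P\big\rangle\le C\epsilon^2 . \tag{9}$$

Constants $C$ may depend on $h$, $U$ and the fixed local operators involved. They never depend on $\psi$, $N$, $L$ or $t_0$.

The dynamics enters through two inequalities:

$$|\langle[X^\dagger B,H]\rangle|\le\|X\|_*\|B\|_*,\qquad \|Be^{-iHt}\|_*\le e^{|t|/2}\|B\|_* . \tag{10}$$

The first follows by integrating by parts in time, and the second by shifting the time. We also use the identity

$$[B,H_0]=\sum_{y\in S}\Big([B,b_y^\dagger]\,c_y+c_y^\dagger\,[B,b_y]\Big), \tag{11}$$

valid for any $B$ acting on $S$. Since $[c_x,c_x^\dagger]$ is a number, such a $B$ also satisfies

$$\|c_x^\dagger B\|_*\le\|c_xB\|_*+C\|B\|_*,\qquad c_xB=Bc_x+[a_x,B]. \tag{12}$$

### 5.2 Small occupations

Let $\mathcal J$ be the set of operators on $S$ that annihilate $\mathcal K$ and have finitely many nonzero matrix elements in the occupation basis. It is closed under left and right multiplication by $a_x$ and $W_S$. Every $B\in\mathcal J$ has $B=BP$, so $\|B\|_*\le C\Delta$.

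Let $h_S$ be the block $(h_{xy})$ with $x\in S^+$ and $y\in S$. Choose a generalized inverse $g$, so that $h_Sgh_S=h_S$. The second sum in Eq. (11) can then be written as

$$\sum_yc_y^\dagger[B,b_y]=\sum_{y,x}g_{yx}\,c_y^\dagger[B,a_x].$$

With Eq. (12) this gives, for $B\in\mathcal J$,

$$\|[B,H_0]\|_*\le C\Big(\epsilon+\sum_x\|[a_x,B]\|_*+\sum_{x,x'}\|[a_{x'},[a_x,B]]\|_*\Big). \tag{13}$$

In particular, $\|[B,H]\|_*$ and $\|c_x^\dagger B\|_*$ are at most $C(\Delta+\epsilon)$ for $x\in S^+$.

Call $B\in\mathcal J$ *controlled* if for every $\eta>0$ there is a constant $C_\eta$ with

$$\|B\|_*\le\eta\Delta+C_\eta\epsilon .$$

By Young's inequality, $X\in\mathcal J$ is controlled whenever

$$\|X\|_*^2\le C(\Delta+\epsilon)\Big(\epsilon+\sum_i\|B_i\|_*\Big) \tag{14}$$

for finitely many controlled $B_i$. We now show that control passes to commutators, in the spirit of the commutator estimates used for hypoelliptic operators [17,18].

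Let $B$ be controlled. For $X=[a_x,B]=[c_x,B]$ we have

$$\|X\|_*^2=\langle X^\dagger c_xB\rangle-\langle X^\dagger Bc_x\rangle\le\|c_x^\dagger X\|_*\|B\|_*+C\|X\|_*\,\epsilon .$$

This has the form (14), so $[a_x,B]$ is controlled.

For $X=[B,W]$ we write

$$U\|X\|_*^2=\langle[X^\dagger B,H]\rangle+\langle[X,H]^\dagger B\rangle-\langle X^\dagger[B,H_0]\rangle .$$

Equation (10) gives

$$|U|\,\|X\|_*^2\le\big(\|X\|_*+\|[X,H]\|_*\big)\|B\|_*+\|X\|_*\|[B,H_0]\|_* .$$

All operators on the right of Eq. (13) have just been shown to be controlled. Hence this inequality also has the form (14), and $[B,W]$ is controlled.

The operators $a_x$ and $W_S$ are bounded on the range of $B$, so $a_xB$ and $W_SB$ are controlled. By the two commutator results, so are $Ba_x$ and $BW_S$.

Let $\Pi_j$ project on $N_S=j$. The operators $\Pi_jc$ are controlled, since $\|\Pi_jc\|_*\le\epsilon$. It follows that all $\Pi_jcw$, or equivalently all $cw\Pi_j$, are controlled. The sector $N_S=j$ has finite dimension, so finitely many operators $B_i=cw_i\Pi_j$ already have the common kernel $\Pi_j\mathcal K$ in it. Thus $P\Pi_j\le C\sum_iB_i^\dagger B_i$, and $P\Pi_j$ is controlled. For every fixed $M$ we conclude that

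$$\langle P\,\mathbf 1_{N_S<M}\rangle\le\tfrac14\Delta^2+C_M\epsilon^2 . \tag{15}$$

### 5.3 Large occupations

In this subsection the constants $C$ are also independent of $M$. Let $M\ge16s^2$. Let $\chi$ be the piecewise linear function of $N_S$ that equals one on $[M,2M]$ and falls to zero at $M/2$ and $4M$. Let $I_M$ project on $M/4\le N_S\le8M$, and put

$$\epsilon_M^2=\|I_M\|_*^2+\sum_{x\in S^+}\|I_Mc_x\|_*^2 .$$

The commutators $[\chi,b_y]$ and $[\chi,b_y^\dagger]$ have norm at most $C/\sqrt M$ and act within the window of $I_M$. Hence $\|c_x\chi\|_*\le C\epsilon_M$ for $x\in S^+$.

For $0\le\theta\le M^{-1/2}$ define

$$u_y=e^{-i\theta n_y},\qquad A_\theta=e^{i\theta W}ce^{-i\theta W}=\sum_yf_yu_yb_y .$$

We first show that

$$\|A_\theta\chi\|_*\le C\epsilon_M . \tag{16}$$

Equation (11) gives

$$[A_\theta,H_0]=\sum_yf_y\Big\{u_y\big[1+(1-e^{i\theta})n_y\big]c_y+c_y^\dagger X_y\Big\},\qquad X_y=(1-e^{-i\theta})u_yb_y^2 .$$

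For $N_S\le8M$, the square bracket and $X_y$ have norm at most $C(1+\theta M)$, while $[b_y,X_y]$ has norm at most $C\theta^2M^{3/2}$. All three are $O(\sqrt M)$. Equation (12) therefore gives $\|[A_\theta,H_0]\chi\|_*\le C\sqrt M\epsilon_M$.

Equations (11) and (12) also give $\|[\chi,H_0]\|_*\le C\epsilon_M$, and $A_\theta$ is $O(\sqrt M)$ on the range of this commutator. Altogether, $B_\theta=A_\theta\chi$ satisfies

$$\|[B_\theta,H_0]\|_*\le C\sqrt M\,\epsilon_M .$$

Since $\chi$ commutes with $W$,

$$\frac{d}{d\theta}\Big(e^{-iH\theta/U}B_\theta\,e^{iH\theta/U}\Big)=\frac iU\,e^{-iH\theta/U}[B_\theta,H_0]\,e^{iH\theta/U}.$$

Integrating and using Eq. (10), we get $\|B_\theta\|_*\le C(1+\theta\sqrt M)\epsilon_M$. This is Eq. (16).

Next we use an uncertainty relation between $c$ and $A_\theta$. Their commutator is

$$[A_\theta,c^\dagger]=\sum_y|f_y|^2u_y\big[1+(1-e^{i\theta})n_y\big].$$

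For $z\in S$ and $\varphi=\chi\psi(t)$,

$$\langle u_z\varphi|[A_\theta,c^\dagger]\varphi\rangle=\langle A_\theta^\dagger u_z\varphi|c^\dagger\varphi\rangle-\langle cu_z\varphi|A_\theta\varphi\rangle .$$

The commutators $[A_\theta,A_\theta^\dagger]=[c,c^\dagger]$ are numbers. The commutators of $u_z$ with $c$ and $A_\theta$ are bounded by $C\theta\sqrt M\le C$ on the range of $\chi$. Each of the four vectors on the right thus has norm at most $C(\|c\varphi\|+\|A_\theta\varphi\|+\|\varphi\|)$. Averaging over time and using Eq. (16), we obtain

$$\Big\langle\chi^2\sum_y|f_y|^2n_y\cos\big[\theta(n_y-n_z)\big]\Big\rangle\le C\epsilon_M^2/\theta . \tag{17}$$

Put $\theta=\sigma/\sqrt M$, sum over $z\in S$, and integrate with weight $1-\sigma$ over $1/(4s)\le\sigma\le1$. The integral

$$\int_0^1(1-\sigma)\cos(\sigma a)\,d\sigma=\frac{1-\cos a}{a^2}$$

is nonnegative, and it equals $1/2$ for the term $z=y$. Omitting $\sigma<1/(4s)$ changes the sum over $z$ by at most $1/4$. Each $|f_y|^2n_y$ therefore receives a coefficient of at least $1/4$. Since $N_S\ge M/2$ on the range of $\chi$, Eq. (17) yields

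$$\sqrt M\,\langle\chi^2\rangle\le C\epsilon_M^2 .$$

We sum this over $M=2^iM_0$, with $M_0=16s^2$ and $i\ge0$. Each value of $N_S$ lies in at most six windows, and $I_M\le P$ by Eq. (6). Hence

$$\big\langle\sqrt{N_S}\,\mathbf 1_{N_S\ge M_0}\big\rangle\le C(\Delta^2+\epsilon^2). \tag{18}$$

For a sufficiently large fixed $M$, Eq. (18) gives $\langle\mathbf 1_{N_S\ge M}\rangle\le(\Delta^2+\epsilon^2)/4$. Adding Eq. (15) gives $\Delta^2\le\Delta^2/2+C\epsilon^2$, so $\Delta^2\le C\epsilon^2$. Together with Eq. (18), this proves Eq. (9).

### 5.4 The whole lattice

Write $P_x$ for the projector $P$ belonging to row $x$. Take a cube $R=R_\ell$. Let $\mathcal X$ be the set of rows for which $S_x$ meets $R$, and let $Q\supset R$ be the union of these $S_x$. Fix $\ell$ so large that

$$N_0\equiv N_{\max}(R)+s\,|Q\setminus R|\le(\rho_c+\delta)\ell^D ,$$

and take $L$ large compared with $\ell$ and the hopping range. On the Fock space of $Q$ consider the operator

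$$G=\sum_{x\in\mathcal X}\sqrt{N_{S_x}}\,P_x ,$$

which commutes with $N_Q$.

Let $\varphi\ne0$ have a definite particle number and satisfy $G\varphi=0$. Then $c_x^{(k)}\varphi=0$ for $x\in\mathcal X$, and all occupations are less than $s$. Expand $\varphi=\sum_\alpha\varphi_\alpha\otimes|\alpha\rangle$ in configurations $\alpha$ of $Q\setminus R$. Among the nonzero terms, choose an $\alpha$ with the most particles.

In the $\alpha$ component of $c_x^{(k)}\varphi$, the terms acting outside $R$ vanish, because they would need a configuration with one more particle. Thus $\varphi_\alpha$, with vacuum outside $R$, is frozen. It follows that $\varphi$ has at most $N_0$ particles.

Consequently $G$ is strictly positive in each sector with $N_Q>N_0$. If $N_Q\ge s^2|\mathcal X|$, Eq. (6) gives directly

$$G\ge\sum_{x\in\mathcal X}\sqrt{N_{S_x}}\,\mathbf 1_{N_{S_x}\ge s^2}\ge\sqrt{N_Q/|\mathcal X|}.$$

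Only finitely many sectors remain, each of finite dimension. With $\Theta=\mathbf 1_{N_Q>N_0}$ we therefore have $\sqrt{N_Q}\,\Theta\le CG$. Summing over the $V$ translates of $Q$ and using Eqs. (9) and (2), we find

$$\sum_Q\langle\sqrt{N_Q}\,\Theta\rangle\le C\langle N_{\rm out}\rangle .$$

By energy conservation, the expectation value of $W$ changes by at most $2\|h\|N/|U|$. Since $N\le K$, this gives $\sum_Q\langle N_Q^2\rangle\le CK$. Finally, $N_R\le N_0+N_Q\Theta$, and Hölder's inequality gives

$$\ell^DN-N_0V\le\sum_Q\langle N_Q\Theta\rangle\le\Big(\sum_Q\langle N_Q^2\rangle\Big)^{1/3}\Big(\sum_Q\langle\sqrt{N_Q}\,\Theta\rangle\Big)^{2/3}\le CK^{1/3}\langle N_{\rm out}\rangle^{2/3}.$$

This proves Eq. (8).

For hard-core bosons, Eq. (5) reduces to $c_x\psi=0$. The argument of this subsection then applies with $G=\sum_{x\in\mathcal X}c_x^\dagger c_x$, compressed to the hard-core space. In that case Eq. (8) holds at every instant, and $\rho_c$ may be computed from the hard-core frozen states alone.

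### 5.5 Sharpness

The threshold in Eq. (8) cannot be lowered on any lattice. A frozen state in a cube of side $L-O(1)$ remains frozen with periodic boundary conditions. Since the frozen space is invariant under $H$, there are eigenstates with $N_{\rm out}=0$ and $N/V\to\rho_c$. Smaller cubes give all lower densities.

At a high, roughly uniform density $\rho$, Eq. (8) gives a depletion of at least order $V\sqrt\rho$. This order is attained. Consider a ladder with $\gamma_j=p_j+q_j$, $U>0$ and

$$H_0=\sum_j\big(3\gamma_j^\dagger\gamma_j-\gamma_j^\dagger\gamma_{j+1}-\gamma_{j+1}^\dagger\gamma_j\big),$$

for which $2N_{\rm out}\le H_0\le5\sum_j\gamma_j^\dagger\gamma_j$. For a large integer $\bar n$, take a ground state of $H_0+\frac U2\sum_x(n_x-\bar n)^2$ with definite $N$. It is an eigenstate of $H$, since the two operators differ by a function of $N$.

As a trial state use a product with amplitudes proportional to $[\bar n^{1/4}-|n-\bar n|]_+$ on each site, and an extra factor $(-1)^n$ on the sites $q_j$. The expectation values of $(n_x-\bar n)^2$ and $\gamma_j^\dagger\gamma_j$ are both $O(\sqrt{\bar n})$. The ground state therefore has $N\simeq2\bar nV$, $K\simeq2\bar n^2V$ and $\langle N_{\rm out}\rangle=O(V\sqrt{\bar n})$. It saturates Eq. (8) up to a factor independent of $\bar n$ and $V$.

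## 6. Confinement of a released cloud

A particle that leaves the flat band could still be held in place by the others. We now settle when this happens in the three infinite chains. We call a state *confined* if all its particles stay in one bounded region at all times.

**Result 3.** *For every finite $U\ne0$ and every particle number, the confined states of the triangle, stub and diamond lattices are exactly the linear combinations of products $v_{j_1}^\dagger\cdots v_{j_N}^\dagger|0\rangle$ whose factors have disjoint supports. For the triangle and stub lattices this also holds for hard-core bosons.*

These products are the known exact eigenstates [5–7]. What we prove is that nothing else is confined, at any energy.

The vectors $\psi(t)$ of a confined state span a finite-dimensional space invariant under $H$. We write $O\approx0$ if $O$ annihilates this space. Then also $[O,H]\approx0$, and $O'O\approx0$ for any $O'$.

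Let $\gamma=\sum_xf_xb_x\approx0$. At finite $U$, the commutators $[\gamma,H]$ and $[\gamma,[\gamma,H]]$ give

$$\sum_xf_x\big(c_x+Ub_x^\dagger b_x^2\big)\approx0,\qquad\sum_xf_x^2b_x^2\approx0 . \tag{19}$$

For hard-core bosons we keep the ordinary boson operators. Then $b_x^2\approx0$, and the Hamiltonian acts as $\sum_xb_x^\dagger(1-n_x)c_x$. Its commutator with $\gamma$ gives

$$\sum_xf_x(1-2n_x)\,c_x\approx0, \tag{20}$$

where each factor $1-2n_x$ is invertible. In both cases $b_x\approx0$ implies $c_x\approx0$.

### 6.1 Triangle and stub lattices

Assume that $c_x\approx0$ and $b_x^2\approx0$ in all cells to the left of cell $j$, and that $\gamma_j\approx c_{p_j}\approx0$. This holds far to the left of the cloud. We show that it then holds with $j$ replaced by $j+1$.

The first step is $p_j^2\approx q_j^2\approx0$, which needs proof only at finite $U$. Put $X=\tau q_{j-1}$, $Y=p_j$ and $Z=\tau q_j$. The assumption and Eq. (19) give

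$$X^2\approx0,\qquad X+Y+Z\approx0,\qquad Y^2+Z^2\approx0 .$$

It follows that $YZ\approx0$, $Y^3\approx0$, $Y(X+Y)\approx0$ and $XY^2\approx0$.

Now commute $Y(X+Y)$ with $H$. Every hopping term contains a factor $c_{p_j}$ or $c_{q_{j-1}}$ and drops out. What remains is

$$U\big[(2n_{p_j}+1)Y^2+(n_{p_j}+n_{q_{j-1}})XY\big]\approx0 .$$

The terms containing a number operator end in $Y^3$, $XY^2$ or $X^2Y$, so they drop out too. Since $U\neq0$, we get $Y^2\approx0$ and then $Z^2\approx0$.

Equation (19) or (20), applied to $\gamma_j$, now gives $c_{q_j}\approx0$. In the triangle lattice this means $\gamma_{j+1}\approx0$, and hence $c_{p_{j+1}}\approx0$. In the stub lattice we already have $r_j\approx c_{r_j}\approx0$, so it means $r_{j+1}=-c_{p_{j+1}}\approx0$, and hence $\gamma_{j+1}=-c_{r_{j+1}}\approx0$. This completes the induction.

All $c_x$ thus annihilate the state, so it is a polynomial in the $v_j^\dagger$ acting on the vacuum. With $\partial_j=\partial/\partial v_j^\dagger$, the operator $q_j$ acts as $-\partial_j$ and $p_j$ acts as $\tau(\partial_{j-1}+\partial_j)$. The conditions $q_j^2\approx p_j^2\approx0$ become $\partial_j^2\approx\partial_{j-1}\partial_j\approx0$. No monomial contains a repeated factor or two neighboring factors, as claimed.

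Finitely supported frozen states are confined, so $\rho_c=1/2$ for both lattices.

### 6.2 Diamond lattice

Let $U$ be finite, and assume $r_j\approx\gamma_{j-1}\approx0$, as is true far to the left. Then $c_{r_j}\approx0$, so $\gamma_j=p_j+q_j\approx0$. The second relation in Eq. (19) gives $p_j^2\approx q_j^2\approx0$. The first then gives $c_{p_j}\approx0$, so $r_{j+1}\approx0$.

By induction all contact sites are empty, and each diamond holds at most one particle, in the state $v_j$. This completes the proof of Result 3 and shows that $\rho_c=1$.

For hard-core bosons the diamond lattice is a true exception. An occupied state $v_j$ is an impenetrable wall, and two walls confine any particles between them [13]. Reference [13] noted that this construction fails at finite $U$, and asked which other flat bands behave similarly. Result 3 shows that no other construction can confine mobile particles in the diamond lattice at finite $U\ne0$, or in the triangle and stub lattices at any nonzero interaction.

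### 6.3 Absorbing boundaries

Result 3 also determines what is left of a cloud when escaping atoms are removed. Close the chain into a ring, and add Lindblad losses $\sqrt\Gamma\,b_x$ on all sites of an arc containing at least two cells.

The mean particle number decreases at $\Gamma$ times the mean occupation of the arc, so it converges. A trajectory starting from any limit point of the density matrix therefore has constant mean particle number. It never occupies the arc and evolves with $H$ alone, so it is supported on confined states.

Suppose the lossless part contains $d$ of the states $v_j$. In the triangle and stub lattices at most $\lceil d/2\rceil$ bosons then survive, whatever the initial state. In the diamond lattice at finite $U\neq0$ at most $d$ survive. For fermions and for noninteracting bosons, the entire initial population of these $d$ states survives.

## 7. Conclusions

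We have proved that interacting bosons push each other out of a flat band on every periodic lattice, provided that their density exceeds $\rho_c$. The statement holds for both signs of the interaction, for any position of the flat band, and for all initial states of bounded energy density, uniformly in the size of the lattice. Below $\rho_c$ it fails, because there are eigenstates lying entirely in the flat band.

The critical density is at most $\nu(\nu+1)/2$ per cell, compared with $\nu$ for fermions. A single flat band, as in the lattices of Ref. [3], therefore never holds a higher density of bosons than of fermions. Degenerate flat bands can do so.

Two questions remain open. We have not determined how the constant $\kappa$ in Eq. (8) depends on $U$ and $\delta$. Also, Result 3 concerns strict confinement, and it does not exclude immobile bound states with infinite tails in a lossless chain.

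## References

[1] G.-B. Jo et al., Phys. Rev. Lett. **108**, 045305 (2012).

[2] C. Danieli and S. Flach, arXiv:2603.04248.

[3] M. Hyrkäs, V. Apaja and M. Manninen, *Many-particle dynamics of bosons and fermions in quasi-one-dimensional flat band lattices*, arXiv:1201.0468.

[4] *Dynamics of interacting bosons on the sawtooth lattice with a flat band*, arXiv:2311.03979.

[5] J. Schulenburg, A. Honecker, J. Schnack, J. Richter and H.-J. Schmidt, Phys. Rev. Lett. **88**, 167207 (2002).

[6] S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010).

[7] M. E. Zhitomirsky and H. Tsunetsugu, arXiv:cond-mat/0506327.

[8] J. Motruk and A. Mielke, *Bose-Hubbard model on two-dimensional line graphs*, arXiv:1112.0131.

[9] L. Haag-Fank and A. Mielke, arXiv:2604.19703.

[10] A. Julku, G. M. Bruun and P. Törmä, Phys. Rev. Lett. **127**, 170404 (2021).

[11] F. D. R. Santos and R. G. Dias, arXiv:2004.00596.

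[12] C. Danieli, A. Andreanov, T. Mithun and S. Flach, arXiv:2004.11880.

[13] S. Lee, A. Andreanov, T. Sedrakyan and S. Flach, *Trapping hard-core bosons in flatband lattices*, arXiv:2403.05084.

[14] C. Danieli, A. Maluckov and S. Flach, arXiv:1803.01959.

[15] B. Windt, L. Rossi, A. V. Poshakinskiy, D. Malz and D. S. Wild, arXiv:2606.06621.

[16] A. Cabello, Phys. Rev. Lett. **89**, 100402 (2002).

[17] L. Hörmander, Acta Math. **119**, 147 (1967).

[18] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).
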